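# Commutators on Banach spaces with the uniform primary factorization property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X\simeq(\sum X)_p$, and suppose that for every operator $T$ on $X$ the identity factors through $T$ or through $I-T$ with a constant independent of $T$. Assume also that either $X$ is complemented in a space with an unconditional basis and has no complemented copy of $\ell_1$, or $X$ is an $\ell_p$-sum of finite dimensional spaces. We prove that the non-commutators on $X$ are exactly the operators $\lambda I+K$ with $\lambda\ne0$ and $K$ in the largest ideal. For these classes of spaces this proves a uniform version of a conjecture of Dosev and Johnson. The same classification is obtained for all separable rearrangement invariant function spaces on $[0,1]$ with non-trivial Boyd indices, and for $H^1$, $L_1(L_q)$ and $\mathcal L(\ell_q)$. We also show that strictly singular operators are commutators on every space with a Pełczyński decomposition.

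## 1. Introduction

A commutator in a Banach algebra is an element of the form
$$[A,B]=AB-BA .$$
Wintner [22] showed that the unit is never a commutator. Passing to a quotient, one sees that $\lambda I+K$ is not a commutator in the algebra $\mathcal L(X)$ of operators on a Banach space $X$ if $\lambda\neq0$ and $K$ lies in a proper ideal.

Brown and Pearcy [7] proved that there are no other non-commutators on a Hilbert space. This was extended to $\ell_p$, $1<p<\infty$, and $c_0$ by Apostol [3, 4], to $\ell_1$ by Dosev [10], to $\ell_\infty$ by Dosev and Johnson [11], and to $L_p$ by Dosev, Johnson and Schechtman [12]. Later work treats $(\sum\ell_q)_p$ [8, 23] and the Schatten classes (see [13] and its references). Each of these spaces has a *Pełczyński decomposition*: $X\simeq(\sum X)_p$ for some $1\le p\le\infty$ or $p=0$. Dosev and Johnson [11] conjectured that the same classification holds whenever $X$ has such a decomposition and $\mathcal L(X)$ has a largest ideal. So far this has been verified one space at a time.

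In all of the cases above the largest ideal is
$$\mathcal M_X=\{T\in\mathcal L(X): I_X\text{ does not factor through }T\}.$$
The space $X$ has the *uniform primary factorization property* (UPFP) if there is a constant $C$ such that for every $T\in\mathcal L(X)$ one can find $a,b\in \mathcal L(X)$ with $\|a\|\|b\|\le C$ and either $aTb=I$ or $a(I-T)b=I$. This is the quantitative form of the statement that $\mathcal M_X$ is the largest ideal. It is known for many spaces; see the catalogue in [1].

Our main result, Theorem 4.6, proves the conclusion of the conjecture for every $X\simeq(\sum X)_p$ with the UPFP that belongs to one of two classes:

* spaces with an unconditional finite dimensional expansion of the identity and no complemented copy of $\ell_1$ (this includes all reflexive spaces with an unconditional basis and all their complemented subspaces);
* $\ell_p$-sums of finite dimensional spaces.

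The existing criteria for an operator $T\in\mathcal M_X$ to be a commutator are one-sided. They ask that $TP$ or $PT$ be compact for a projection $P$ onto a copy of $X$ [10, 11]. Establishing this for $L_p$ requires the deep structure theory of [12]. Factorization arguments naturally control only $PTP$, and we show that such two-sided control is enough.

In Section 2 we prove the two-sided criterion by replacing the shift in Apostol's method with a weighted shift. In Section 3 we deduce that, on any space with a Pełczyński decomposition for which $\mathcal M_X$ is an ideal, all operators outside $\mathbb CI+\mathcal M_X$ are commutators. We also show there that strictly singular operators are commutators on all spaces with a Pełczyński decomposition. For $p=1$, the corresponding result on compact operators in [10] covers only $\ell_1$ and $L_1$. Section 4 contains the main theorem. In the last section we classify the commutators on rearrangement invariant spaces, $H^1$ and $L_1(L_q)$. This includes a short proof of the classification in [12].

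We do not prove that the UPFP and a Pełczyński decomposition suffice with no further assumption on $X$; see Remark 4.8.

## 2. Notation and basic results

All spaces are complex, and $X$ is infinite dimensional. We write $D_AY=AY-YA$. It will be useful to allow sums more general than $\ell_p$-sums.

**Definition 2.1.** A Banach space $Z$ of sequences $(x_n)_{n\ge0}$ in $X$ is *admissible* if, for some $\kappa\ge1$, the following hold.

1. $\|(x,0,0,\dots)\|=\|x\|$ for $x\in X$, and $\|x_0\|\le\|(x_n)\|$ for $(x_n)\in Z$.
2. Whenever $n_0<n_1<\cdots$, the restriction $(x_n)\mapsto(x_{n_k})_k$ is a contraction on $Z$. So is the spreading map, which puts $x_k$ in place $n_k$ and zeros elsewhere.
3. For $D\in\mathcal L(X)$ and bounded scalars $c_n$, the map $(x_n)\mapsto(c_nDx_n)$ is an operator on $Z$ of norm at most $\kappa\|D\|\sup|c_n|$.

We say that $X$ *has a decomposition* if it is isomorphic to an admissible $Z$. We then keep $Z$ fixed.

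The spaces $(\sum X)_p$ are admissible. So is $X(\ell_2)$ when $X$ is a Banach lattice, by Krivine's theorem [18, II, 1.f.14]. Splitting the coordinates into even and odd ones shows that $Z\simeq Z\oplus Z$.

Let $L$ and $R$ be the left and right shifts on $Z$, and put
$$Q_n=R^nL^n,\qquad P_0=I-Q_1 .$$
Thus $Q_n$ is the projection onto the coordinates $n,n+1,\dots$. All of these operators are contractions.

Put $\beta_n=(n+1)^{-2}$ and define weighted shifts $A,B\in\mathcal L(Z)$ by
$$(Ax)_n=\frac{\beta_{n+1}}{\beta_n}\,x_{n+1},\qquad (Bx)_0=0,\qquad (Bx)_{n+1}=\frac{\beta_n}{\beta_{n+1}}\,x_n .$$
Then
$$AB=I,\qquad BA=I-P_0,\qquad AP_0=0,\qquad\|A^k\|\le\kappa,\qquad\|B^k\|\le\kappa(k+1)^2 .$$
Consequently, for $E,F\in\mathcal L(Z)$,
$$D_A(BF)=F-BFA,\qquad\text{and}\qquad D_A(EB)=AEB-E\quad\text{if }EP_0=0. \tag{2.1}$$

Apostol [3] and Dosev [10] solve the equation $D_LY=T$ by means of the series $\sum R^kTL^k$, which may diverge even if $T$ has only one non-zero column. The weights remove this difficulty. As a result, rows and columns both lie in the range of a single derivation.

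**Lemma 2.2.** *If $H\in\mathcal L(Z)$ and $Q_1HQ_1=0$, then $H=D_AY$ for some $Y$ with $\|Y\|\le c\|H\|$. The constant $c$ depends only on $\kappa$.*

*Proof.* Write $H=G+E$, where $G=HP_0$ and $E=P_0HQ_1$. Since $EP_0=0$ and $AE=0$, (2.1) gives $E=-D_A(EB)$. By (2.1) again, it remains to solve $F-BFA=G$.

Define $G_m\in\mathcal L(X)$ by $Gx=(G_mx_0)_m$, so that $\|G_m\|\le\|H\|$. Put
$$\omega(k,m)=\frac{\beta_k\beta_m}{\beta_{k+m}}\le\Big(\frac1{k+1}+\frac1{m+1}\Big)^2\le\frac4{(\min(k,m)+1)^2},$$
and
$$(Fx)_n=\sum_{k+m=n}\omega(k,m)\,G_mx_k .$$
To see that $F$ is bounded, write $F=\sum_mF'_m+\sum_kF''_k$, where
$$F'_mx=R^m\big(\omega(k,m)\mathbf 1_{k\ge m}\,G_mx_k\big)_k,\qquad F''_kx=R^k\big(\omega(k,m)\mathbf 1_{m>k}\,(GL^kx)_m\big)_m .$$
By Definition 2.1(3), both $\|F'_j\|$ and $\|F''_j\|$ are at most $4\kappa\|H\|(j+1)^{-2}$. So both series converge in norm.

Finally,
$$(BFAx)_n=\sum_{k+m=n-1}\frac{\beta_{n-1}}{\beta_n}\,\omega(k,m)\,\frac{\beta_{k+1}}{\beta_k}\,G_mx_{k+1}=\sum_{k+m=n-1}\omega(k+1,m)\,G_mx_{k+1}.$$
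Hence $((F-BFA)x)_n=\omega(0,n)G_nx_0=(Gx)_n$. ∎

**Proposition 2.3.** *If $T\in\mathcal L(Z)$ and $\sum_n(n+1)^3\|Q_nTQ_n\|<\infty$, then $T=D_AY$ for some $Y\in\mathcal L(Z)$.*

*Proof.* Let $H_n=Q_nTQ_n-Q_{n+1}TQ_{n+1}$. Then $T=\sum H_n$ in norm, and $\|H_n\|\le2\|Q_nTQ_n\|$.

Fix $n$ and put $E_k=A^kH_nB^k$. The range of $B^kP_0$ lies in the $k$-th coordinate, so $E_kP_0=0$ for $k<n$. By (2.1),
$$H_n=E_n-D_A\Big(\sum_{k<n}E_kB\Big).$$
Moreover $Q_1E_nQ_1=A^nQ_{n+1}H_nQ_{n+1}B^n=0$, so Lemma 2.2 applies to $E_n$.

Since $\|E_k\|\le\kappa^2(k+1)^2\|H_n\|$, we obtain $H_n=D_AY_n$ with $\|Y_n\|\le c'(n+1)^3\|H_n\|$. Take $Y=\sum Y_n$. ∎

**Definition 2.4.** An operator $S$ on a space $W$ is a *compression* of $T\in\mathcal L(X)$ if $S=UTV$ for some $U:X\to W$ and $V:W\to X$ with $UV=I_W$. We call $T$ *negligible* if it has a compression $S\in\mathcal L(Z)$ such that $\|Q_nSQ_n\|\to0$.

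A compression of a compression is again a compression. In particular, a negligible operator has compressions to $Z$ of arbitrarily small norm, namely $L^nSR^n$.

If the finitely supported sequences are dense in $Z$, then $Q_n\to0$ strongly. In that case every operator with a compact compression to a copy of $X$ is negligible.

**Theorem 2.5.** *If $X$ has a decomposition, then every negligible operator on $X$ is a commutator.*

*Proof.* Let $S=UTV$ be as in Definition 2.4. Choose $n_0<n_1<\cdots$, omitting infinitely many integers, such that $\|Q_{n_k}SQ_{n_k}\|\le2^{-k}$. Let $u$ and $v$ be the corresponding restriction and spreading maps, and put $U'=uU$, $V'=Vv$ and $S'=U'TV'$. Then $U'V'=I$ and $\|Q_kS'Q_k\|\le2^{-k}$.

Since $\ker u\simeq Z$, we have
$$\ker U'=\ker U\oplus V(\ker u)\simeq\ker U\oplus VZ=X .$$
Let $\theta:\ker U'\to X$ be an isomorphism. Then
$$\Theta x=\big(\theta(x-V'U'x),\,(U'x)_0,\,(U'x)_1,\dots\big)$$
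is an isomorphism of $X$ onto $Z$, with $L\Theta=U'$ and $\Theta^{-1}R=V'$. Hence $T'=\Theta T\Theta^{-1}$ satisfies
$$Q_{k+1}T'Q_{k+1}=RQ_kS'Q_kL .$$
By Proposition 2.3, $T'$ is a commutator, and therefore so is $T$. ∎

## 3. The largest ideal and commutators

The set $\mathcal M_X$ is norm closed, is stable under multiplication on either side, and contains every proper ideal. It is the largest ideal as soon as
$$T\in\mathcal M_X\ \Longrightarrow\ I-T\notin\mathcal M_X . \tag{3.1}$$
Indeed, if $S,T\in\mathcal M_X$ and $a(S+T)b=I$, then $aSb$ and $I-aSb$ both lie in $\mathcal M_X$. So (3.1) makes $\mathcal M_X$ closed under addition. This observation is well known; see [1, 11].

Earlier papers treat operators outside $\mathbb CI+\mathcal M_X$ by finding an invertible off-diagonal corner, using the geometry of the particular space [10, 11, 12]. The next theorem shows that no geometry is needed. For an analogue in purely infinite simple $C^*$-algebras, see [9].

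**Theorem 3.1.** *Suppose that $X$ has a decomposition and that $\mathcal M_X$ is an ideal. Then every $T\notin\mathbb CI+\mathcal M_X$ is a commutator.*

*Proof.* We first show that $(I-P)TP\notin\mathcal M_X$ for some projection $P$. Suppose not. Applying this to both $P$ and $I-P$, we see that $T$ commutes with every projection modulo $\mathcal M_X$.

Since $X\simeq X\oplus X$, the projections generate $\mathcal L(X)$ as an algebra. Indeed, an off-diagonal matrix with one non-zero entry is a difference of two projections, and a diagonal matrix with one non-zero entry is a product of two such off-diagonal matrices. Thus the image of $T$ is central in the simple unital Banach algebra $\mathcal L(X)/\mathcal M_X$. If $\lambda$ is in its spectrum, the image of $T-\lambda I$ generates a proper ideal and so is zero. This contradicts the hypothesis on $T$.

Now write $I=a(I-P)TPb$, and put $U=a(I-P)$ and $W=Pb$. Then $UW=0$ and $UTW=I$. The operator $V=TW-WUT^2W$ satisfies
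$$UV=I,\qquad UTV=0 .$$
So $T$ is negligible, and Theorem 2.5 applies. ∎

**Theorem 3.2.** *Suppose that $X$ has a decomposition and that every operator in $\mathcal M_X$ is negligible. Then $\mathcal M_X$ is the largest ideal in $\mathcal L(X)$, and $T\in\mathcal L(X)$ is a commutator if and only if $T-\lambda I\notin\mathcal M_X$ for every $\lambda\ne0$.*

*Proof.* If $T\in\mathcal M_X$, then $T$ has a compression to $Z$ of norm less than $1$. The corresponding compression of $I-T$ is invertible, so (3.1) holds.

The condition on $T$ is necessary by Wintner's theorem. It is sufficient by Theorem 2.5 if $T\in\mathcal M_X$, and by Theorem 3.1 otherwise. ∎

The following consequence of Theorem 2.5 makes no assumption on the ideals of $\mathcal L(X)$. When $p=0$, read $c_0$ for $\ell_p$.

**Corollary 3.3.** *Let $X\simeq(\sum X)_p$, where $1\le p\le\infty$ or $p=0$. If the identity of $\ell_p$ does not factor through $T\in\mathcal L(X)$, then $T$ is a commutator. In particular, every strictly singular operator on $X$ is a commutator.*

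*Proof.* Regard $T$ as an operator on $Z=(\sum X)_p$. Let $P_M$ be the projection onto the coordinates in a set $M$. We claim that, for every $\varepsilon>0$, each infinite $M$ contains an infinite $M'$ with $\|P_{M'}TP_{M'}\|\le\varepsilon$.

Suppose not, and split $M$ into infinite sets $M_k$. There are norm one vectors $x_k=P_{M_k}x_k$ and norm one functionals $x_k^*=x_k^*P_{M_k}$ with $|x_k^*(Tx_k)|>\varepsilon$. The operator on $\ell_p$ with matrix $(x_j^*(Tx_k))$ factors through $T$, and its diagonal is bounded away from zero. It is therefore not compact. When $p=\infty$ it is not even weakly compact, by the Dunford–Pettis property. The identity of $\ell_p$ factors through every such operator ([18, I, Section 2.c] and [20]). This contradiction proves the claim.

Choose infinite sets $N_0\supset N_1\supset\cdots$ with $\|P_{N_k}TP_{N_k}\|\le2^{-k}$, and choose $n_0<n_1<\cdots$ with $n_k\in N_k$. Compressing $T$ to these coordinates shows that $T$ is negligible. ∎

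## 4. Commutators on spaces with the UPFP

In this section $X\simeq Z=(\sum X)_p$, and $X$ has the UPFP with constant $C$. Then (3.1) holds, so $\mathcal M_X$ is an ideal. It contains the finite rank operators. We will use the UPFP in the following form:
$$\text{if }K\in\mathcal M_X,\text{ then } I=a(I-K)b\text{ for some } a,b \text{ with } \|a\|\|b\|\le C. \tag{4.1}$$

**Lemma 4.1.** *For $T\in\mathcal M_X$ and $\varepsilon>0$ there are $U,V\in\mathcal L(X)$ with $UV=I$, $\|U\|,\|V\|\le C$ and $\|UTV\|\le\varepsilon$.*

*Proof.* Let $t>0$. By (4.1), $a(I-tT)b=I$ with $\|a\|\|b\|\le C$. Then $I-ab=-t\,aTb\in\mathcal M_X$. Applying (4.1) again gives $a'(ab)b'=I$ with $\|a'\|\|b'\|\le C$.

Put $U=a'a$ and $V=bb'$, rescaled to have equal norms. Then $UV=I$, and
$$UTV=t^{-1}a'(ab-I)b'$$
has norm at most $C(C+1)/t$. ∎

**Lemma 4.2.** *Suppose that $T\in\mathcal M_X$ has a compression $\Delta+N\in\mathcal L(Z)$, where $\Delta=\operatorname{diag}(\Delta_n)$ and $\|Q_nNQ_n\|\to0$. Then $T$ is negligible.*

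*Proof.* The diagonal entries of $N$ tend to zero in norm. Moving them into $\Delta$, we may assume that $\Delta_n$ is the $n$-th diagonal entry of the compression. Then $\Delta_n\in\mathcal M_X$.

Lemma 4.1 gives $U_n,V_n$ of norm at most $C$ with $U_nV_n=I$ and $\|U_n\Delta_nV_n\|\le2^{-n}$. The operators $\operatorname{diag}(U_n)$ and $\operatorname{diag}(V_n)$ are bounded and commute with each $Q_n$. They give the required compression. ∎

It remains to dispose of the off-diagonal entries. Iterating Lemma 4.1 does not achieve this, because each step costs another factor $C$. We use a category argument instead.

An *unconditional finite dimensional expansion of the identity* is a sequence of finite rank operators $(F_j)_{j\ge0}$ such that $x=\sum F_jx$ unconditionally for every $x\in X$. Every complemented subspace of a space with an unconditional basis, or with an unconditional finite dimensional decomposition, has one.

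Given such a sequence, $X$ is separable. For $\sigma\subset\mathbb N=\{0,1,\dots\}$ put $\Pi_\sigma=\sum_{j\in\sigma}F_j$. These operators are uniformly bounded, and the map $\sigma\mapsto\Pi_\sigma$ is continuous from $2^{\mathbb N}$ to the strong operator topology.

The next lemma is modelled on the description of ideals with the Baire property due to Jalali-Naini and Talagrand [21].

**Lemma 4.3.** *There are successive finite intervals $I_1<I_2<\cdots$ and sets $\tau_k\subset I_k$ with the following property. If $\sigma$ is a union of infinitely many of the $\tau_k$, then $I=a\Pi_\sigma b$ for some $a,b$ with $\|a\|\le C^2$ and $\|b\|\le1$.*

*Proof.* Let $\mathcal U$ be the set of all $\sigma$ such that $a\Pi_\sigma b=I$ for some $a,b$ with $\|a\|\le C$ and $\|b\|\le1$.

Closed balls of $\mathcal L(X)$ are Polish in the strong operator topology, and multiplication is continuous on them. So $\mathcal U$ is analytic, and hence has the Baire property [14]. By the UPFP, each $\sigma$ or its complement belongs to $\mathcal U$. Complementation is a homeomorphism of $2^{\mathbb N}$, so $\mathcal U$ is not meager.

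Therefore there are a basic open set $\Omega=\{\sigma:\sigma\cap[0,n_0)=\tau_0\}$ and dense open subsets $\Omega_1\supset\Omega_2\supset\cdots$ of $\Omega$ such that $\bigcap\Omega_k\subset\mathcal U$. Choose consecutive intervals $I_k$ starting at $n_0$, and sets $\tau_k\subset I_k$, so that every $\sigma\in\Omega$ with $\sigma\cap I_k=\tau_k$ lies in $\Omega_k$. This is possible because there are only finitely many choices for the part of $\sigma$ preceding $I_k$, and we can extend $\tau_k$ once for each of them.

If $\sigma$ is a union of infinitely many $\tau_k$ with $k\ge1$, then $\tau_0\cup\sigma\in\mathcal U$. Thus $a\Pi_\sigma b=I-a\Pi_{\tau_0}b$ with $\|a\|\|b\|\le C$. The operator $a\Pi_{\tau_0}b$ has finite rank, so (4.1) completes the proof. ∎

**Proposition 4.4.** *If $X$ has an unconditional finite dimensional expansion of the identity and no complemented copy of $\ell_1$, then every $T\in\mathcal M_X$ is negligible.*

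*Proof.* For $x^*\in X^*$ the series $\sum F_j^*x^*$ is weakly unconditionally Cauchy. Since $X$ has no complemented copy of $\ell_1$, the dual $X^*$ does not contain $c_0$, and so the series converges unconditionally in norm [18, I, 2.e.4 and 2.e.8]. Hence, for every finite rank operator $G$,
$$\lim_{m\to\infty}\ \sup_{\sigma\subset[m,\infty)}\big(\|G\Pi_\sigma\|+\|\Pi_\sigma G\|\big)=0. \tag{4.2}$$

Regard $T$ as an operator on $Z$, with entries $T_{nm}\in\mathcal L(X)$. Fix a map $\nu:\{1,2,\dots\}\to\mathbb N$ which takes every value infinitely often. We choose finite intervals $J_1<J_2<\cdots$ and sets $\rho_k\subset J_k$, taken from the sequence $(\tau_j)$, such that
$$\|\Pi_{J_l}\,T_{\nu(l)\nu(k)}\,\Pi_{\rho_k}\|\le4^{-\max(k,l)}\qquad(l\ne k), \tag{4.3}$$
$$\|\Pi_\sigma\Pi_{\rho_k}\|\le C^{-2}4^{-k}\qquad\text{whenever }\sigma\cap J_k=\emptyset . \tag{4.4}$$

Step $k$ of the construction uses (4.2) three times.

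* Choose $\min J_k$ so large that $\|\Pi_\sigma T_{\nu(k)\nu(j)}\Pi_{\rho_j}\|\le4^{-k}$ for all $j<k$ and all $\sigma\subset[\min J_k,\infty)$.
* Choose $\rho_k$ beyond $\min J_k$, so far out that (4.3) holds for $l<k$, and that $\|\Pi_\sigma\Pi_{\rho_k}\|\le\frac12C^{-2}4^{-k}$ for each of the finitely many $\sigma\subset[0,\min J_k)$.
* Choose $\max J_k$ so large that $\rho_k\subset J_k$ and the last estimate also holds for all $\sigma\subset(\max J_k,\infty)$.

Put
$$\sigma_n=\bigcup_{\nu(k)=n}\rho_k,\qquad\sigma_n'=\bigcup_{\nu(k)=n}J_k .$$
By Lemma 4.3, $a_n\Pi_{\sigma_n}b_n=I$ with $\|a_n\|\le C^2$ and $\|b_n\|\le1$. Let $V_n=\Pi_{\sigma_n}b_n$. By (4.4),
$$\|I-a_n\Pi_{\sigma_n'}V_n\|=\|a_n\Pi_{\mathbb N\setminus\sigma_n'}\Pi_{\sigma_n}b_n\|\le\tfrac13 .$$
So we may define $U_n=(a_n\Pi_{\sigma_n'}V_n)^{-1}a_n\Pi_{\sigma_n'}$. The sequences $(U_n)$ and $(V_n)$ are bounded, and $U_nV_n=I$.

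The compression $\operatorname{diag}(U_n)\,T\operatorname{diag}(V_n)$ has entries $U_nT_{nm}V_m$, and (4.3) gives
$$\sum_{n\ne m}\|U_nT_{nm}V_m\|\le\tfrac32C^2\sum_{l\ne k}4^{-\max(k,l)}<\infty .$$
Since $X$ is separable, $p\neq\infty$, so an operator on $Z$ is determined by its entries. Lemma 4.2 now applies. ∎

For sums of finite dimensional spaces we use a version of Bourgain's localization method [6].

**Proposition 4.5.** *If $X\simeq(\sum_jE_j)_p$ with each $E_j$ finite dimensional, then every $T\in\mathcal M_X$ is negligible.*

*Proof.* We may take $X=(\sum_jE_j)_p$. Then $Z$ is the $\ell_p$-sum of summands indexed by the pairs $\gamma=(n,j)$. The summand $\gamma$ is a copy of $E_j$, and we call $j$ its *type*. Let $s_\gamma$ and $t_\gamma$ be the corresponding inclusion and coordinate map. Enumerate the pairs as $\gamma_1,\gamma_2,\dots$, and regard $T$ as an operator on $Z$.

We construct sets of pairs $\Gamma_0\supset\Gamma_1\supset\cdots$, each containing infinitely many pairs of every type. Let $\Gamma_0$ consist of all pairs. At step $k$ choose distinct $\alpha,\alpha'\in\Gamma_{k-1}$ of the same type as $\gamma_k$, and put
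$$v_k=s_\alpha-s_{\alpha'},\qquad u_k=\tfrac12(t_\alpha-t_{\alpha'}).$$
Bounded sets of operators between two finite dimensional spaces are relatively compact. So $\alpha$ and $\alpha'$ can be chosen such that
$$\|u_lTv_k\|+\|u_kTv_l\|\le4^{-k}\qquad(l<k). \tag{4.5}$$

If $p\neq\infty$, let $\Gamma_k=\Gamma_{k-1}\setminus\{\alpha,\alpha'\}$. If $p=\infty$, shrink this set further so that $\|u_kTP_{\Gamma_k}\|\le2^{-k}$, where $P_\Gamma$ is the projection onto the summands in $\Gamma$. To do so, split the set into many parts $\Gamma^i$, each containing infinitely many pairs of every type. Every $\phi\in Z^*$ satisfies $\sum_i\|\phi P_{\Gamma^i}\|\le\|\phi\|$, and $u_kT$ has finite rank, so one of the parts will do.

Define $U,V\in\mathcal L(Z)$ coordinatewise by $t_{\gamma_k}U=u_k$ and $Vx=\sum_kv_kt_{\gamma_k}x$. Then $UV=I$ and $\|V\|\le2$. Let $\Delta$ act on the summand $\gamma_k$ as $u_kTv_k$, and put $N=UTV-\Delta$. From (4.5), together with the choice of $\Gamma_k$ when $p=\infty$, we get
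$$\|t_{\gamma_k}N\|\le3\cdot2^{-k}.$$
Therefore $\|Q_nN\|\to0$. Since $\Delta$ is diagonal with respect to $n$, Lemma 4.2 applies. ∎

Combining Propositions 4.4 and 4.5 with Theorem 3.2 gives our main result.

**Theorem 4.6.** *Let $X\simeq(\sum X)_p$, where $1\le p\le\infty$ or $p=0$, and suppose that $X$ has the UPFP. Assume that one of the following holds:*

*(a) $X$ has an unconditional finite dimensional expansion of the identity and no complemented copy of $\ell_1$;*

*(b) $X\simeq(\sum_jE_j)_p$ for some finite dimensional spaces $E_j$.*

*Then $T\in\mathcal L(X)$ is a commutator if and only if $T-\lambda I\notin\mathcal M_X$ for every $\lambda\ne0$.*

**Corollary 4.7.** *Let $1<p,q<\infty$. The conclusion of Theorem 4.6 holds for $\ell_p(L_q)$, $c_0(\ell_q)$, $\ell_p(c_0)$, the Banach space $\mathcal L(\ell_q)$, and bi-parameter dyadic $BMO$.*

*Proof.* The first three spaces have Pełczyński decompositions and satisfy (a). For their UPFP see [17] and [1].

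The last two spaces have the UPFP and are isomorphic to $\ell_\infty$-sums of finite dimensional spaces, each $1$-complemented in the next. For $\mathcal L(\ell_q)$ see [5] and [1], and for $BMO$ see [16]. Such a sum $X$ contains $(\sum X)_\infty$ as a complemented subspace, so $X\simeq(\sum X)_\infty$ by Pełczyński's method. ∎

**Remark 4.8.** Conditions (a) and (b) are used only to produce the compression required in Lemma 4.2. We do not know whether they can be omitted from Theorem 4.6. Proposition 5.3 gives a further case in which no approximation property is needed.

## 5. Commutators on rearrangement invariant spaces, $H^1$ and $L_1(L_q)$

Let $X$ be either a separable rearrangement invariant function space on $[0,1]$ with Boyd indices $1<p_X\le q_X<\infty$, or the dyadic Hardy space $H^1$. In the first case $X\simeq X(\ell_2)$ [18, II, 2.d.4]. In the second case $X\simeq(\sum X)_1$ [19]. So in both cases $X$ has a decomposition in which the finitely supported sequences are dense.

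Let $h_I$ be the $L_\infty$-normalized Haar functions. They form an unconditional basis of their closed span ([18, II, 2.c.6], [19]), which we denote by $X_0$. Since $X_0\simeq X$, we may work with operators on $X_0$. Write $\langle f,g\rangle=\int fg$. We use the following standard facts.

* $\|f\|_1\lesssim\|f\|_X$, and every functional on $X_0$ is given by an integrable function.
* $\|h_I\|_X\|h_J\|_{X^*}\lesssim|I|$ whenever $|I|=|J|$.
* $\|h_I\|_X\to0$ as $|I|\to0$, and $\|h_I\|_X$ depends only on $|I|$.

For $T\in\mathcal L(X_0)$ put
$$\varphi_n=\sum_{|I|=2^{-n}}\frac{\langle Th_I,h_I\rangle}{|I|}\,\mathbf 1_I .$$
This sequence is bounded in $L_\infty$. Let $\varphi$ be the weak$^*$ limit of a subsequence. The next lemma is a form of the diagonalization method of Alspach, Enflo and Odell [2], with random signs as in [17].

**Lemma 5.1.** *Let $\Omega$ be a finite union of dyadic intervals, let $g_1,\dots,g_r\in L_1$, and let $\eta>0$. For arbitrarily large $n$ there is a function*
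$$b=\sum_{I\subset\Omega,\ |I|=2^{-n}}\varepsilon_Ih_I,\qquad\varepsilon_I=\pm1,$$
*such that $|\langle b,g_i\rangle|<\eta$ for all $i$ and $\big|\langle Tb,b\rangle-\int_\Omega\varphi\big|<\eta$.*

*Proof.* Let $\mathbb E_n$ be the $n$-th dyadic conditional expectation. Then $|\langle b,g_i\rangle|\le\|g_i-\mathbb E_ng_i\|_1$, so the first condition holds for all choices of signs once $n$ is large.

Now choose the signs independently at random, and put $m_{IJ}=\langle Th_I,h_J\rangle$. The mean of $\langle Tb,b\rangle$ is $\int_\Omega\varphi_n$, and its variance is at most $2\sum_{I,J}|m_{IJ}|^2$. We have
$$|m_{IJ}|\lesssim2^{-n}\|T\|,\qquad\sum_J|m_{IJ}|\le\|Th_I\|_1\lesssim\|T\|\|h_I\|_X .$$
So the variance is at most a constant times $\|T\|^2\|h_I\|_X$, which tends to $0$. Take $n$ large in the subsequence defining $\varphi$. ∎

**Theorem 5.2.** *Let $X$ be $H^1$, or a separable rearrangement invariant function space on $[0,1]$ with non-trivial Boyd indices. Then $\mathcal M_X$ is the largest ideal in $\mathcal L(X)$, and $T\in\mathcal L(X)$ is a commutator if and only if $T-\lambda I\notin\mathcal M_X$ for every $\lambda\neq0$.*

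*Proof.* By Theorem 3.2, it is enough to show that each $T\in\mathcal M_{X_0}$ has a compact compression to $X_0$. Fix a dyadic interval $I_0$ and $\varepsilon>0$, and let $c$ be the average of $\varphi$ over $I_0$.

We run through the dyadic intervals $J$ in their natural order, starting with $\Omega_{[0,1)}=I_0$. Given $\Omega_J$, choose $b_J$ by Lemma 5.1 for the set $\Omega_J$, with $n$ larger than at all earlier steps. As the functions $g_i$ take $\varphi$, together with $Tb_K$ and $T^*b_K$ for the earlier intervals $K$. Then put $\Omega_{J^\pm}=\{b_J=\pm1\}$, where $J^\pm$ are the two halves of $J$. Define
$$Vh_J=b_J,\qquad Uf=\sum_J|\Omega_J|^{-1}\langle f,b_J\rangle\,h_J .$$

These operators are bounded on $X_0$ and satisfy $UV=I$. This is standard (see [17]), and we recall the reason. The system $(b_J)$ has the joint distribution of the Haar system transplanted to $I_0$, so $V$ is an isomorphic embedding. In the rearrangement invariant case, $VU$ is a difference of two conditional expectations on $I_0$. For $H^1$, the adjoint of $U$ is a multiple of the map $h_J\mapsto b_J$, and this map is bounded on dyadic $BMO$. Indeed, for a dyadic $\Lambda\subset I_0$, the intervals $J$ for which $b_J$ involves Haar functions supported in $\Lambda$ are exactly the subintervals of a single $J_0$. For these, $|\Omega_J\cap\Lambda|=|\Lambda||J|/|J_0|$, so the Carleson condition is preserved.

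Let $c_J$ be the average of $\varphi$ over $\Omega_J$. The entries of $UTV$ in the Haar basis are $|\Omega_K|^{-1}\langle Tb_J,b_K\rangle$. If the tolerances $\eta$ decrease fast enough, then
$$UTV=\Delta+N,\qquad\Delta h_J=c_Jh_J,\qquad N\text{ nuclear}.$$
Since $c_{J^\pm}=c_J\pm|\Omega_J|^{-1}\langle b_J,\varphi\rangle$, we may also arrange that $|c_J-c|<\varepsilon$ for all $J$.

Suppose that $c\ne0$, and take $\varepsilon=|c|/2$. Then $\Delta$ is invertible, by unconditionality. The compact operator $\Delta^{-1}N$ is negligible, so $I+\Delta^{-1}N$ has an invertible compression to $Z$. Thus the identity factors through $T$, which is impossible.

So $\varphi$ has mean zero on every dyadic interval, and hence $\varphi=0$. Then $\Delta=0$, and $UTV$ is compact. ∎

We finish with a criterion for spaces in which the compressions can be chosen almost isometrically.

**Proposition 5.3.** *Let $X\simeq(\sum X)_p$ with $1\le p<\infty$. Suppose that for every $\varepsilon>0$ the following hold.*

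*(i) There are $u:X\to X\oplus_pX$ and $v:X\oplus_pX\to X$ with $uv=I$ and $\|u\|,\|v\|\le1+\varepsilon$.*

*(ii) For each $T\in\mathcal M_X$ there are $U,V\in\mathcal L(X)$ with $UV=I$, $\|U\|,\|V\|\le1+\varepsilon$ and $\|UTV\|\le\varepsilon$.*

*Then the conclusion of Theorem 3.2 holds.*

*Proof.* Let $T_0=T\in\mathcal M_X$. Given $T_n\in\mathcal M_X$, combine (i) and (ii) to get operators
$$u_n=(u_n',u_n''):X\to X\oplus_pX,\qquad v_n=(v_n',v_n''):X\oplus_pX\to X$$
with $u_nv_n=I$, $\|u_n\|,\|v_n\|\le1+2^{-n-2}$ and $\|u_nT_nv_n\|\le2^{-n}$. Put $T_{n+1}=u_n''T_nv_n''$. Then $T_{n+1}\in\mathcal M_X$ and $\|T_{n+1}\|\le2^{-n}$.

Define $U:X\to Z$ and $V:Z\to X$ by
$$(Ux)_n=u_n'u_{n-1}''\cdots u_0''\,x,\qquad V(x_n)=\sum_nv_0''\cdots v_{n-1}''v_n'\,x_n .$$
The relations $u_nv_n=I$ give $UV=I$. Both operators have norm at most $\prod_n(1+2^{-n-2})\le2$.

The operator $L^nUTVR^n$ is the compression of $T_n$ built in the same way from $(u_k,v_k)_{k\ge n}$. Hence $\|Q_nUTVQ_n\|\le4\|T_n\|\to0$, so $T$ is negligible. ∎

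**Corollary 5.4.** *Let $X=L_1(L_q)$, where $1\le q<\infty$. An operator $T\in\mathcal L(X)$ is a commutator if and only if $T-\lambda I\notin\mathcal M_X$ for every $\lambda\ne0$.*

*Proof.* The space $X$ is isometric to $(\sum X)_1$, so (i) holds. Lechner, Motakis, Müller and Schlumprecht [15] proved that for every $T\in\mathcal L(X)$ and $\varepsilon>0$ there are a scalar $\mu$ and operators $U,V$ such that
$$UV=I,\qquad\|U\|\|V\|\le1,\qquad\|UTV-\mu I\|\le\varepsilon .$$
If $T\in\mathcal M_X$, then $UTV$ is not invertible, so $|\mu|\le\varepsilon$. This gives (ii). ∎
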